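\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Cm}{\mathfrak{C}_{-}}
\newcommand{\one}{{\bf 1}}
\newcommand{\vps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sharp isoperimetric inequalities for the sign change threshold of Poisson's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For an open set $\Om\subset\R^m$ of finite measure and $0<\gamma<1$, let $\Cm(\Om,\gamma)$ be the largest $c$ such that the Dirichlet solution of $-\Delta v=\gamma-\one_A$ is non-negative whenever $|A|\le c$. Van den Berg and Bucur showed that the supremum of $\Cm(\Om,\gamma)/|\Om|$ is less than $\gamma$, and left open its value and the optimal shape. We prove that $\Cm(\Om,\gamma)\le(1-\sqrt{1-\gamma})^m|\Om|$. In the plane this is sharp for every $\gamma$, and the disc is the only maximiser. For $m\ge3$ we show that the ball is the only maximiser, and determine the supremum, for all $\gamma$ below a threshold depending on $m$.
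\end{abstract}
\begin{center}\textbf{Keywords}: Poisson's equation, torsion function, harmonic measure, isoperimetric inequality.\end{center}

\section{Introduction}
Let $m\ge2$, let $0<\gamma<1$, and let $\Om\subset\R^m$ be a non-empty open set of finite measure $|\Om|$. No regularity of $\partial\Om$ is assumed. For bounded $f$ we write $G_\Om f$ for the solution of $-\Delta v=f$ in $H_0^1(\Om)$, and $G_\Om(x,y)$ for the Green function. Both are extended by $0$ outside $\Om$. The torsion function is $v_\Om=G_\Om1$. If $A\subset\R^m$ is measurable, then
\[
v_{\Om,A,\gamma}=\gamma v_\Om-G_\Om\one_A
\]
solves Poisson's equation with source $\gamma$ on $\Om\sm A$ and $-(1-\gamma)$ on $\Om\cap A$. The sign of such potentials matters, for instance, in the spectral theory of the Pauli operator \cite{HKS}. The following threshold was introduced by van den Berg and Bucur \cite{BB}.

\begin{definition}
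$\Cm(\Om,\gamma)$ is the supremum of those $c\ge0$ for which $v_{\Om,A,\gamma}\ge0$ for every measurable $A$ with $|A|\le c$.
\end{definition}

By monotone convergence the supremum is a maximum. It scales like a volume, and it does not decrease if $\Om$ is replaced by one of its components. It is unchanged if a relatively closed set of zero capacity is removed from $\Om$. We say that $\Om$ is \emph{essentially a ball} if it is obtained from a ball in this way. We write $B_r(x)$ for open balls, $B_r=B_r(0)$ and $\omega_m=|B_1|$, and $\sigma$ for surface measure on $\partial B_1$.

It is shown in \cite[Theorem 1]{BB} that every $A\subset\Om$ with $|A|>\gamma|\Om|$ produces negative values, and that $\gamma|\Om|$ is optimal for each $\Om$. The corresponding result for $\Cm$ is the isoperimetric inequality \cite[Theorem 6]{BB},
\begin{equation}\label{old}
C(m,\gamma):=\sup_\Om\frac{\Cm(\Om,\gamma)}{|\Om|}<\gamma .
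\end{equation}
Its proof rests on the existence of a quasi-open maximiser and gives no value for $C(m,\gamma)$. Theorems 3 and 4 of \cite{BB}, together with the Faber--Krahn inequality, give $C(m,\gamma)\ge(\gamma/(4m))^m$ and $C(m,\gamma)=O(\gamma^{m/2})$ as $\gamma\downarrow0$. The value of $C(m,\gamma)$ and the existence of an open maximiser were left open there. The authors also found that the worst position of $A$ in a ball need not be radial, and for that reason expressed doubt that the ball is optimal. Sharp norm estimates for solutions with sign changing sources were recently obtained in \cite{BL}, but we know of no later work on \eqref{old}.

Our first result makes \eqref{old} explicit, and has the correct order $\gamma^m$.

\begin{theorem}\label{the1}
For every $m\ge2$, $\gamma\in(0,1)$, and open $\Om\subset\R^m$ with $0<|\Om|<\infty$,
\begin{equation}\label{main}
\Cm(\Om,\gamma)\le\big(1-\sqrt{1-\gamma}\big)^m|\Om| .
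\end{equation}
\end{theorem}

The proof tests $\Om$ with its own homothetic copies, the centre of homothety running over $\partial\Om$. It rests on an exact identity for harmonic measure, Lemma \ref{identity}. In the plane nothing is lost.

\begin{theorem}\label{the2}
Let $m=2$ and $\gamma\in(0,1)$. Equality holds in \eqref{main} if and only if $\Om$ is essentially a disc. In particular,
\[
C(2,\gamma)=\big(1-\sqrt{1-\gamma}\big)^2 .
\]
If $\Om=B_1$, and $A$ is an internally tangent disc of radius greater than $1-\sqrt{1-\gamma}$, then $v_{\Om,A,\gamma}$ takes negative values.
\end{theorem}

For $\gamma=\frac12$ the critical radius is $0.2928\ldots$. The numerical example of \cite[Remark 4]{BB} has radius $0.432$.

In higher dimensions the critical sets $A$ are no longer balls. Let
\[
P(\zeta,y)=\frac{1-|y|^2}{m\omega_m|\zeta-y|^m},\qquad \zeta\in\partial B_1,\ y\in B_1,
\]
be the Poisson kernel, so that $\int_{B_1}P(\zeta,y)\,dy=1/m$. Define
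\begin{equation}\label{cg}
c_\gamma=|\{P(\zeta,\cdot)>t\}|,\quad\text{where $t$ is given by}\quad\int_{\{P(\zeta,\cdot)>t\}}P(\zeta,y)\,dy=\frac\gamma m .
\end{equation}

\begin{theorem}\label{the3}
For every $m\ge3$ there is $\gamma_0(m)>0$ such that, for $0<\gamma\le\gamma_0(m)$ and every open $\Om\subset\R^m$ with $0<|\Om|<\infty$,
\[
\Cm(\Om,\gamma)\le\frac{c_\gamma}{\omega_m}|\Om| ,
\]
with equality if and only if $\Om$ is essentially a ball.
\end{theorem}

The number $\gamma_0(m)$ comes from a compactness argument and is not explicit. We expect the ball to be optimal also for $m\ge3$ and $\gamma>\gamma_0(m)$, but we have not proved this. In that range our bound is \eqref{main}.

The proof of Theorem \ref{the3} borrows several known ideas. A Brenier potential serves as a barrier for the torsion function, much as in the work of Gardiner, Ghergu and Sj\"odin \cite{GGS}. Lemma \ref{contact} adapts Caffarelli's non-degeneracy argument for the obstacle problem \cite{C}. Near the ball we expand in spherical harmonics, as Fuglede did for the perimeter \cite{F}. We also bound volume by Green energy through Hardy's inequality, as is done in the theory of minimal thinness \cite{AE}.

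Theorems \ref{the1}, \ref{the2} and \ref{the3} are proved in Sections \ref{sec1}, \ref{sec2} and \ref{sec3} respectively.

\section{Proof of Theorem \ref{the1}}\label{sec1}
Let $\mu_y$ be the harmonic measure of $\Om$ at $y\in\Om$, that is, the exit distribution of Brownian motion started at $y$. Since $|\Om|<\infty$, the function $v_\Om$ is bounded and $\mu_y$ is a probability measure on $\partial\Om$. Dynkin's formula reads
\begin{equation}\label{dynkin}
\int\psi\,d\mu_y=\psi(y)+\int_\Om G_\Om(y,x)\Delta\psi(x)\,dx,\qquad\psi\in C_c^\infty(\R^m).
\end{equation}

\begin{lemma}\label{identity}
Let $0<r<1$, $\lambda=1-r$, and $A_z=\lambda z+r\Om$ for $z\in\R^m$. Then
\[
\int_\Om\mu_y(\{z:y\in A_z\})\,dy=(1-\lambda^2)|\Om|+\lambda^2\int_\Om\mu_x(A_x)\,dx .
\]
\end{lemma}
\begin{proof}
Let $\psi\in C_c^\infty(\R^m)$. The integral
\[
I=\int_\Om\int_\Om G_\Om(x,y)(\Delta\psi)(y-\lambda x)\,dx\,dy
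\]
converges absolutely. Apply \eqref{dynkin} to $\psi(y-\lambda x)$, first as a function of $x$ and then as a function of $y$. By the symmetry of $G_\Om$,
\begin{align*}
\int_\Om\int\psi(y-\lambda z)\,\mu_y(dz)\,dy&=\int_\Om\psi(ry)\,dy+\lambda^2I,\\
\int_\Om\int\psi(z-\lambda x)\,\mu_x(dz)\,dx&=\int_\Om\psi(rx)\,dx+I .
\end{align*}
Eliminate $I$, and let $\psi\ge0$ increase to $\one_{r\Om}$.
\end{proof}

We shall often use the following standard fact. If $f$ is bounded and $w=G_\Om f\ge0$, then
\begin{equation}\label{kato}
-\Delta w\le f\one_\Om\quad\text{in }\mathcal D'(\R^m).
\end{equation}
Indeed, testing the equation with $\psi\min\{w/\vps,1\}$, where $\psi\ge0$, and letting $\vps\downarrow0$ gives $-\Delta w\le f\one_{\{w>0\}}$. Moreover $f=0$ a.e.\ on $\Om\cap\{w=0\}$.

Put $\mu=\int_\Om\mu_y\,dy$, a measure of mass $|\Om|$. Since $y\mapsto\mu_y(E)$ is harmonic for each Borel set $E$, every $\mu_y$ is absolutely continuous with respect to $\mu$. Hence
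\[
\mu_y(dz)\,dy=K(z,y)\,\mu(dz)\,dy
\]
for a measurable $K\ge0$, and $\int_\Om K(z,y)\,dy=1$ for $\mu$-a.e.\ $z$.

\begin{lemma}\label{flux}
For $\mu$-a.e.\ $z$, every measurable $A\subset\Om$ with $|A|\le\Cm(\Om,\gamma)$ satisfies $\int_AK(z,y)\,dy\le\gamma$.
\end{lemma}
\begin{proof}
Fix such a set $A$, and put $f=\gamma-\one_A$ and $w=G_\Om f\ge0$. For $0\le\psi\in C_c^\infty(\R^m)$, \eqref{dynkin} and \eqref{kato} give
\[
\int\psi(z)\Big(\gamma-\int_AK(z,y)\,dy\Big)\mu(dz)=\int_\Om f\psi+\int_\Om w\Delta\psi\ge0 .
\]
So the inequality holds for this $A$ and $\mu$-a.e.\ $z$. Apply this to a countable family of sets which is $L^1$-dense among those allowed, and use $K(z,\cdot)\in L^1(\Om)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the1}]
We may assume that $\Cm(\Om,\gamma)=r^m|\Om|$ with $r>0$. Since $A=\Om$ gives a negative solution, $r<1$. The sets $A_z$ of Lemma \ref{identity} have measure $\Cm(\Om,\gamma)$. The two lemmas therefore give
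\begin{equation}\label{chain}
(1-\lambda^2)|\Om|+\lambda^2\int_\Om\mu_x(A_x)\,dx=\int\mu(dz)\int_{A_z\cap\Om}K(z,y)\,dy\le\gamma|\Om| .
\end{equation}
Thus $1-(1-r)^2\le\gamma$, which is \eqref{main}.
\end{proof}

\section{Proof of Theorem \ref{the2}}\label{sec2}
We identify $\R^2$ with $\mathbb C$, and put $\lambda=\sqrt{1-\gamma}$ and $r=1-\lambda$, so that $\gamma=2r-r^2$.

\medskip\noindent{\bf Step 1. The disc gives equality.}
Let $x\in B_1$ and $s=|x|$. For $0<k<1$ the set
\[
E_k=\{y:2\pi G_{B_1}(x,y)>\log(1/k)\}=\{y:|y-x|<k|1-\bar xy|\}
\]
is a disc of radius $\varrho(k)=k(1-s^2)/(1-s^2k^2)$. Choose $k$ with $\varrho(k)=r$. Then $E_k$ maximises $G_{B_1}\one_A(x)$ subject to $|A|\le\pi r^2$. By the layer cake formula,
\[
G_{B_1}\one_{E_k}(x)=\frac{r^2}2\log\frac1k+\frac12\int_0^k\varrho(\tau)^2\frac{d\tau}\tau=\frac{r^2}2\log\frac1k+\frac{(1-s^2)kr}4 .
\]
Now $v_{B_1}(x)=(1-s^2)/4$, and
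\[
2\log\frac1k\le\frac{1-k^2}k=(1-s^2)\Big(\frac1r-k\Big).
\]
Hence
\[
\frac{G_{B_1}\one_{E_k}(x)}{v_{B_1}(x)}\le r+kr(1-r)\le2r-r^2=\gamma .
\]
So $\Cm(B_1,\gamma)\ge\pi r^2$, and equality holds by Theorem \ref{the1}.

If $A=B_\varrho(1-\varrho)$ with $r<\varrho\le1$, then the mean value property gives $\int_AP(1,y)\,dy=\varrho(2-\varrho)/2$. The inner normal derivative of $v_{B_1,A,\gamma}$ at the point $1$ is then $(\gamma-\varrho(2-\varrho))/2<0$. This proves the last assertion of the theorem.

\medskip\noindent{\bf Step 2. An optimal set is convex, up to capacity zero.}
Suppose that equality holds in \eqref{main}. Theorem \ref{the1}, applied to a component, shows that $\Om$ is connected. By \eqref{chain}, the set $E=\{x\in\Om:\mu_x(A_x)=0\}$ has full measure in $\Om$.

Let $x\in E$. The set $A_x$ is open and connected, and contains $x$. By \eqref{dynkin}, $\Delta G_\Om(x,\cdot)=\mu_x-\delta_x$ in $\R^2$. So $G_\Om(x,\cdot)$ agrees a.e.\ in $A_x\sm\{x\}$ with a non-negative, non-zero harmonic function, which must be strictly positive. But the quasi-continuous representative of $G_\Om(x,\cdot)$ vanishes quasi-everywhere outside $\Om$. Hence $A_x\sm\Om$ has zero capacity.

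Let $\Om'$ be the union of all open sets $O$ such that $O\sm\Om$ has zero capacity. Then $\Om'\sm\Om$ has zero capacity. Since $\Om$ is open, and both $E$ and $\Om$ are dense in $\Om'$,
\[
\lambda\Om'+r\Om'=\lambda E+r\Om\subset\Om' .
\]
If $\Om'$ contains $B_\delta(x)$ and $B_\delta(y)$, then by iteration it contains $B_\delta(p)$ for a dense set of points $p$ of the segment $[x,y]$. So $\Om'$ is convex, and it is bounded because its measure is finite. We replace $\Om$ by $\Om'$.

\medskip\noindent{\bf Step 3. A convex optimal set is a disc.}
The Riemann map of $\Om$ extends to a homeomorphism of the closures. By conformal invariance of harmonic measure, $\mu$ has no atoms. For the same reason, for $\mu$-a.e.\ $z$ we have $K(z,\cdot)=\operatorname{Im}f$, where $f$ maps $\Om$ conformally onto the upper half-plane and $f(z)=\infty$. By \eqref{chain} and Lemma \ref{flux}, for $\mu$-a.e.\ $z$ the set $A_z\subset\Om$ maximises $\int_AK(z,y)\,dy$ among sets of its measure. Finally, $\Om$ has a unique supporting line at all but countably many boundary points.

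Fix a point $z$ with all these properties, and translate so that $z=0$. Then $A_0=r\Om$, and by maximality it coincides a.e.\ with $\{\operatorname{Im}f>t\}$ for some $t>0$. Since $r\Om$ is open and convex and $f$ is an open map, the two sets are equal. Thus $y\mapsto f(ry)-it$ is another conformal map of $\Om$ onto the upper half-plane which sends $0$ to $\infty$. It follows that
\[
f(ry)=\beta f(y)+b,\qquad\beta>0,\quad\operatorname{Im}b=t .
\]
This relation extends $f$ to an injective holomorphic function on the half-plane $\bigcup_nr^{-n}\Om$. The image is an increasing union of half-planes $\{\operatorname{Im}w>-t_n\}$. By Liouville's theorem it is not $\mathbb C$, so it is a half-plane. Hence $f$ is a M\"obius map, and the bounded set $\Om$ is a disc.\hfill$\square$

\section{Proof of Theorem \ref{the3}, and further remarks}\label{sec3}
In this section $m\ge3$, and $C$ denotes positive constants which depend only on $m$, unless stated otherwise. We first construct barriers from the critical solution in a ball. Next we show that a set which does at least as well as the ball lies in a slightly larger ball. A perturbation argument then completes the proof.

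For $\rho>0$ put
\[
q_\rho(x)=x_m-\frac{|x|^2}{2\rho},\qquad D_\rho=\{q_\rho>0\}=B_\rho(\rho e_m),\qquad P_\rho(y)=\frac{2q_\rho(y)}{m\omega_m|y|^m}.
\]
Then $v_{D_\rho}=\rho q_\rho/m$, and $P_\rho$ is the Poisson kernel of $D_\rho$ with pole $0$. For $\rho\ge1$ let $S_\rho=\{P_\rho>t\}$, where $t>0$ is chosen so that $\int_{S_\rho}P_\rho=\gamma/m$. Put $u_\rho=G_{D_\rho}\one_{S_\rho}$. Since $P_\rho\ge P_1$, we have
\[
|S_\rho|\le|S_1|=c_\gamma,\qquad\nabla u_\rho(0)=\frac\gamma me_m .
\]

\begin{lemma}\label{ball}
There are $\gamma_1,\kappa\in(0,1)$, depending only on $m$, such that for $\gamma\le\gamma_1$ we have $\Cm(B_1,\gamma)=c_\gamma$ and, for all $\rho\ge1$ and $x\in D_\rho$,
\begin{align}
u_\rho(x)&\le\frac\gamma mq_\rho(x)-\kappa q_\rho(x)\min\{q_\rho(x),\gamma\},\label{near}\\
u_\rho(x)&\le C\gamma^{m+1}|x|^{-m}q_\rho(x).\label{far}
\end{align}
\end{lemma}
\begin{proof}
We have $P_\rho\le C|y|^{1-m}$ everywhere, and $P_\rho\ge C^{-1}|y|^{1-m}$ on the cone $\{|y|<\frac12,\ y_m>\frac12|y|\}$. So for small $\gamma$ the level $t$ is comparable to $\gamma^{1-m}$. Hence $S_\rho\subset B_{C\gamma}$ and $c_\gamma\le C\gamma^m$.

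We claim that, if $|A|\le c_\gamma$, $x\in B_1$ and $d=1-|x|$, then
\begin{equation}\label{claim}
v_{B_1,A,\gamma}(x)\ge\kappa d\min\{d,\gamma\}.
\end{equation}
Take $x=se_1$ with $s=1-d$. We use Hadamard's formula
\[
(\partial_{x_1}+\partial_{y_1})G_{B_1}(x,y)=-\int_{\partial B_1}\zeta_1P(\zeta,x)P(\zeta,y)\,d\sigma(\zeta),
\]
which holds because both sides are harmonic in $y$ and have the same boundary values. For $s\le\tau<1$ put
\[
A^\tau=(A+(\tau-s)e_1)\cap B_1,\qquad\beta_\tau(\zeta)=\int_{A^\tau}P(\zeta,y)\,dy .
\]
By \eqref{cg}, $0\le\beta_\tau\le\gamma/m$. Also $\int\beta_\tau\,d\sigma\le c_\gamma$. The function $\tau\mapsto G_{B_1}\one_{A^\tau}(\tau e_1)$ tends to $0$ as $\tau\uparrow1$. Integrating its derivative, and using $\int\zeta_1P(\zeta,\tau e_1)\,d\sigma=\tau$, we obtain
\[
v_{B_1,A,\gamma}(x)=\int_s^1d\tau\int_{\partial B_1}\zeta_1P(\zeta,\tau e_1)\Big(\frac\gamma m-\beta_\tau(\zeta)\Big)d\sigma(\zeta).
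\]
The hemisphere $\zeta_1<0$ contributes at least $-C\gamma(1-\tau)$ to the inner integral. On the other hemisphere the integrand is non-negative. By Chebyshev's inequality, $\beta_\tau\le\gamma/(2m)$ outside a set of surface measure $C\gamma^{m-1}$. This bound therefore holds on at least half of a cap $\{|\zeta-e_1|<C(1-\tau+\gamma)\}$. When $1-\tau+\gamma$ is small, that cap contributes at least
\[
C^{-1}\frac{\gamma(1-\tau)}{1-\tau+\gamma},
\]
which is more than twice the negative contribution. Integration in $\tau$ gives \eqref{claim} for $d,\gamma\le d_0(m)$. For $d\ge d_0$ and small $\gamma$, \eqref{claim} follows from $G_{B_1}\one_A\le C|A|^{2/m}\le C\gamma^2$.

By \eqref{claim}, $\Cm(B_1,\gamma)\ge c_\gamma$. A superlevel set of $P(\zeta,\cdot)$ of larger measure gives a negative inner normal derivative at $\zeta$, so equality holds.

The set $\rho^{-1}S_\rho$ has measure $c_{\gamma/\rho}$. Apply \eqref{claim} with $\gamma/\rho$ in place of $\gamma$, rescale, and use $q_\rho\le\operatorname{dist}(\cdot,\partial D_\rho)$. This gives \eqref{near}.

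For $|x|\le2C\gamma$, \eqref{far} follows from \eqref{near}. For $|x|\ge2C\gamma$ it follows from $S_\rho\subset B_{C\gamma}$ and $G_{D_\rho}(x,y)\le Cq_\rho(x)q_\rho(y)|x-y|^{-m}$.
\end{proof}

From now on $\gamma\le\gamma_1$. The next lemma will be used twice to reach a contradiction.

\begin{lemma}\label{contact}
Suppose that $\Cm(\Om,\gamma)\ge c_\gamma$, that $0\in\partial\Om$, and that $\Om\subset D_{\rho'}$, where $\rho'<\rho$ and $\rho\ge1$. Let $U\subset D_\rho$ be a set containing $\Om$ and some ball $D_{\rho''}$. If $Q_0$ is a quadratic form such that
\[
v_{\Om,S_\rho,\gamma}(x)+u_\rho(x)\le\frac\gamma mx_m+Q_0(x)+o(|x|^2)\quad\text{as }x\to0\text{ in }U,
\]
then $-\Delta Q_0\le\gamma$.
\end{lemma}
\begin{proof}
Constants in this proof may depend on all the data. We first expand $u_\rho$ at $0$. On $E=D_\rho\sm S_\rho$ we have $q_\rho(y)\le C|y|^m$. Hence $|E\cap B_s|=O(s^{2m-1})$, and $\int_E|y|^{-m-1}dy<\infty$ because $m\ge3$.

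Let $T_y$ be the second order Taylor polynomial of $G_{D_\rho}(\cdot,y)$ at $0$. It is harmonic. For $x\in D_\rho$ with $|x|=s$, the bounds $|\nabla_x^kG_{D_\rho}(x,y)|\le C|x-y|^{2-m-k}$ give
\begin{multline*}
\int_E|G_{D_\rho}(x,y)-T_y(x)|\,dy\\
\le Cs^3\int_{E\sm B_{2s}}\frac{dy}{|y|^{m+1}}+C|E\cap B_{2s}|^{2/m}+Cs^2\int_{E\cap B_{2s}}\frac{dy}{|y|^m}=O(s^3).
\end{multline*}
Since $u_\rho=v_{D_\rho}-G_{D_\rho}\one_E$, it follows that $u_\rho=\frac\gamma mx_m+Q_1+O(|x|^3)$, where $Q_1$ is a quadratic form with $\Delta Q_1=-1$.

Put $w=v_{\Om,S_\rho,\gamma}$ and $Q=Q_0-Q_1$. Then $0\le w\le Q+o(|x|^2)$ in $U$. As $U\supset D_{\rho''}$, we have $Q\ge0$ on a half-space, and hence on $\R^m$.

Suppose that $-\Delta Q_0>\gamma$. Then $Q'=Q+\alpha|x|^2$ satisfies $\Delta Q'\le1-\gamma$ for some $\alpha>0$. On $D_{\rho'}$ we have $q_\rho\ge C^{-1}|x|^2$, so $P_\rho(x)\to\infty$ as $x\to0$ in $\Om$. We may therefore fix $s>0$ such that $\Om\cap B_s\subset S_\rho$ and $w\le Q+\frac\alpha2|x|^2$ in $\Om\cap B_s$. In particular $\Delta w=1-\gamma$ there.

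For every $x_0\in\Om$ close enough to $0$ we have $w\le Q'(\cdot-x_0)$ in $\Om\cap(B_s\sm B_{s/2})$. Since $Q'\ge0$, the weak maximum principle extends this inequality to $\Om\cap B_s$, and so $w(x_0)=0$. Thus $w$ vanishes on a non-empty open subset of $\Om\cap B_s$, which contradicts $\Delta w=1-\gamma$.
\end{proof}

\begin{lemma}\label{close}
Let $\vps_0>0$. If $\gamma$ is small enough, in terms of $m$ and $\vps_0$, then every bounded open $\Om$ with $|\Om|=\omega_m$ and $\Cm(\Om,\gamma)\ge c_\gamma$ lies in a ball of radius $1+\vps_0$.
\end{lemma}
\begin{proof}
Let $\Om_j$ be such sets for a sequence $\gamma_j\to0$. It suffices to obtain the conclusion along a subsequence.

By Brenier's theorem \cite{Br} there is a convex function $\psi_j$ whose gradient pushes Lebesgue measure on $\Om_j$ forward to Lebesgue measure on $B_1$. We may take $\psi_j$ to be $1$-Lipschitz on $\R^m$. Its Monge--Amp\`ere measure is at least $\one_{\Om_j}dx$. The absolutely continuous part of that measure has density $\det D^2\psi_j$ (see \cite[Chapter 4]{V}), so the arithmetic-geometric mean inequality gives $\Delta\psi_j\ge m\one_{\Om_j}$ in $\mathcal D'(\R^m)$.

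Let $\phi_j=\psi_j+\alpha_j|x-a_j|^2$, where $a_j\in\Om_j$, $\alpha_j>0$ and $\alpha_j\operatorname{diam}\Om_j\to0$. The maximum of $\phi_j$ over $\overline{\Om_j}$ is attained only on $\partial\Om_j$. After adding a constant and applying a rigid motion, we may assume that this maximum is $\phi_j(0)=0$ with $0\in\partial\Om_j$, and that $-p_je_m$ is a subgradient at $0$ with $0<p_j\le1+o(1)$. Then $\phi_j\ge-p_jx_m+\alpha_j|x|^2$. Hence
\[
\Om_j\subset\{\phi_j<0\}\subset D_{\rho_j}
\]
for some $\rho_j\ge1$. By the maximum principle, $v_j=v_{\Om_j}$ satisfies $mv_j\le(-\phi_j)_+$.

Along a subsequence, $\phi_j\to\phi$ locally uniformly, $v_j\to v$ weakly in $H^1(\R^m)$ and a.e., and $\one_{\Om_j}\to\chi$ weakly-$*$, with $\int\chi\le\omega_m$. Using \eqref{kato} we find
\[
-\Delta v\le\chi,\qquad\Delta\phi\ge m\chi,\qquad0\le mv\le(-\phi)_+\le(x_m)_+ .
\]
With the upper semicontinuous representative of $v$, the function $f=-\phi-mv$ is superharmonic, and it is non-negative on the convex set $O=\{\phi<0\}$. We claim that
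\begin{equation}\label{slope}
\limsup_{x\to0,\ x_m>0}\frac{mv(x)}{x_m}=1 .
\end{equation}

If not, then $mv\le\beta x_m$ on a half-ball $B_\delta^+=B_\delta\cap\{x_m>0\}$, for some $\beta<1$. We may take $\delta\le\kappa$ and $\beta+2m\delta<1$. The functions
\[
\big(mv_j+\tfrac m2x_m^2-(\beta+\tfrac m2\delta)x_m\big)_+
\]
are subharmonic in $B_\delta^+$, vanish continuously on $\{x_m=0\}$, and tend to $0$ in $L^1(B_\delta^+)$. So they are at most $o(1)x_m$ on $B_{\delta/2}^+$. Thus $mv_j\le(\beta+m\delta)x_m$ on $B_{\delta/2}^+$ for large $j$.

Take $\gamma=\gamma_j$, $\rho=j\rho_j$ and $V=\gamma(q_\rho/m-q_\rho^2)$. On $D_\rho\cap B_\delta$ we have $-\Delta V=\gamma(2+o(1))$. We also have $V\ge u_\rho$ there, by \eqref{near}, since $q_\rho\le\kappa$ and $\gamma\le\kappa$. On $\Om_j$ we have $q_\rho\ge(1-1/j)x_m$. So on $\Om_j\cap(B_{\delta/2}\sm B_{\delta/4})$, \eqref{far} gives, for large $j$,
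\[
V-u_\rho\ge\frac\gamma m(1-m\delta-o(1))x_m\ge\gamma v_j\ge v_{\Om_j,S_\rho,\gamma}.
\]
By the maximum principle, $v_{\Om_j,S_\rho,\gamma}\le V-u_\rho$ in $D_\rho\cap B_{\delta/2}$. This contradicts Lemma \ref{contact} with $U=D_\rho$, and proves \eqref{slope}.

By \eqref{slope} there are points $x^k\to0$ in $O$ with $mv(x^k)/x^k_m\to1$, and then $f(x^k)/x^k_m\to0$. Suppose that $f\not\equiv0$ in $O$. Then $f$ dominates a positive multiple of $G_O(\cdot,y_0)$ outside a small ball around some $y_0\in O$. By Harnack's inequality, $G_O(x^k,y)/x_m^k\to0$ for every $y\in O$. Comparison with the half-space gives
\[
G_O(x^k,y)/x^k_m\le C|x^k-y|^{1-m}.
\]
Since $\chi\in L^1\cap L^\infty$, Vitali's theorem gives $G_O\chi(x^k)/x_m^k\to0$. But $v\in H_0^1(O)$ and $-\Delta v\le\chi$, so $v\le G_O\chi$. This contradicts the choice of $x^k$.

Hence $mv=-\phi>0$ in $O$. It follows that $\chi=1$ a.e.\ in $O$, that $|O|\le\omega_m$, and that $\Delta\phi\le m$ in $O$. Monge--Amp\`ere measures converge weakly under locally uniform convergence, so $\det D^2\phi\ge1$ a.e.\ in $O$. Therefore $D^2\phi$ is the identity in $O$, and $O$ is a ball of radius at most $1$. On the concentric sphere of radius $1+\vps_0$ we have $\phi>0$, and hence $\phi_j>0$ for large $j$. By convexity, $\{\phi_j<0\}$ lies inside this sphere.
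\end{proof}

\begin{proof}[Proof of Theorem \ref{the3}]
By Lemma \ref{ball} and scaling, we must show that if $|\Om|=\omega_m$ and $\Cm(\Om,\gamma)\ge c_\gamma$, then $\Om$ is essentially a ball. It is enough to treat connected $\Om$. Indeed, if $\Om'$ is a component and $|t\Om'|=\omega_m$, then $t\ge1$ and $\Cm(t\Om',\gamma)\ge t^mc_\gamma$, so the connected case forces $t=1$.

By \cite[Theorem 5]{BB}, an unbounded connected open set with $\int v_\Om<\infty$ has $\Cm(\Om,\gamma)=0$. So $\Om$ is bounded, and Lemma \ref{close} applies. We place the origin at the minimiser of $a\mapsto\int_\Om|x-a|\,dx$. This point approaches the centre of the ball in Lemma \ref{close} as its radius tends to $1$. We may thus assume that
\[
\Om\subset B_{1+\vps_0},\qquad\int_\Om\frac x{|x|}\,dx=0 .
\]
An integer $N\ge2$ and a radius $\delta\le\frac14$ will be fixed in Step 2, in terms of $m$ only. Constants may depend on $N$ and, in Step 3, on $\delta$. After these choices we take $\vps_0$ small, and then $\gamma$ small.

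\medskip\noindent{\bf Step 1. A smooth set touching $\Om$ from outside.}
For $\theta,\theta'\in\partial B_1$ put
\begin{align*}
\varphi(\theta)&=\int_0^\infty(\one_\Om-\one_{B_1})(s\theta)\,s^{m-1}ds,\\
\eta(\theta,\theta')&=\alpha_N|\theta-\theta'|^2\big(1-\tfrac14|\theta-\theta'|^2\big)^{N-1},
\end{align*}
where $\alpha_N$ is chosen so that $\int\eta(\theta,\cdot)\,d\sigma=1$. We write $\eta*$ for the operator with kernel $\eta$. By the Funk--Hecke formula it multiplies spherical harmonics of degree $n$ by a number $\eta_n$, where $\eta_0=1$, $|\eta_n|<1$ for $n\ge1$, and $\eta_n=0$ for $n>N$.

Let $\varphi_n$ be the component of $\varphi$ of degree $n$, extended as a homogeneous harmonic polynomial. Our normalisations say that $\varphi_0=\varphi_1=0$. Define
\[
H=\tau+\sum_{n=2}^N\frac{\eta_n}{n-1+\eta_n}\varphi_n,\qquad q(x)=\frac{1-|x|^2}2+H(x),
\]
where $\tau$ is the least constant for which $q\ge0$ on $\overline\Om$. Comparing components, we see that
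\begin{equation}\label{modes}
H-\partial_rH=\eta*(H-\varphi)\quad\text{on }\partial B_1 .
\end{equation}
Let $\vps=\|H\|_{C^2(B_2)}$. Since $\|\varphi\|_{L^1}\le C\vps_0$ and $1\le\max_{\overline\Om}|x|\le1+\vps_0$, we have $\vps\le C\vps_0$. So $U=\{x\in B_2:q(x)>0\}$ is a smooth convex set with radial function $1+H+O(\vps^2)$, and $q=mv_U$ in $U$. Moreover $\Om\subset U$, and there is a point $z\in\partial\Om\cap\partial U$.

Suppose first that $\vps=0$. After a translation, $\Om\subset D_1$ and $|D_1\sm\Om|=0$. The function $w=v_{D_1,S_1,\gamma}$ is positive in $D_1$ by \eqref{near}, and $\nabla w(0)=0$. By \eqref{kato}, $w-v_{\Om,S_1,\gamma}$ is superharmonic in $D_1$ and lies between $0$ and $w$. By Hopf's lemma it vanishes. Hence $w\in H_0^1(\Om)$, and $D_1\sm\Om$ has zero capacity, as required.

It remains to rule out $\vps>0$. Put $F=U\sm\Om$, $\zeta=z/|z|$, and
\[
g(\theta)=\int_0^\infty\one_F(s\theta)s^{m-1}ds=H(\theta)-\varphi(\theta)+O(\vps^2).
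\]
Let $\partial_n$ denote the inner normal derivative on $\partial U$. By \eqref{modes},
\begin{equation}\label{grad}
\partial_nq(z)=|z-\nabla H(z)|=1+(H-\partial_rH)(\zeta)+O(\vps^2)=1+\eta*g(\zeta)+O(\vps^2).
\end{equation}
The map $H\mapsto(H-\partial_rH)|_{\partial B_1}$ is injective on the finite-dimensional space of harmonic polynomials of degree at most $N$ with no linear part. So \eqref{modes} also gives $\vps\le C\|g\|_{L^1}+C\vps^2$. Since $\|g\|_{L^1}=|F|=|U|-\omega_m$, and neither $H$ nor $\varphi$ has a component of degree one, we obtain
\begin{equation}\label{size}
C^{-1}\vps\le|F|\le C\vps,\qquad\int_F\frac y{|y|}\,dy=O(\vps^2).
\end{equation}

\medskip\noindent{\bf Step 2. The missing volume lowers the normal derivative.}
For a relatively closed set $E\subset U$ at positive distance from $z$, let $R_E=q-mv_{U\sm E}\in H_0^1(U)$. Then $0\le R_E\le q$, $R_E=q$ a.e.\ on $E$, and $R_E$ increases with $E$. By \eqref{kato}, $\nu_E=-\Delta R_E$ is a non-negative measure in $U$, and it is carried by $E$. The inequalities of Hardy and Sobolev give
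\[
\int q\,d\nu_E=\int_U|\nabla R_E|^2\ge C^{-1}\max\Big\{|E|,\ \big(\inf_Eq\big)^2|E|^{1-2/m}\Big\}.
\]
The Poisson kernel of $U$ satisfies $P_U(z,y)\ge C^{-1}q(y)|y-z|^{-m}$, by the standard estimate for $C^{1,1}$ domains \cite{Z}. Also
\[
\partial_nR_E(z)=\int P_U(z,y)\,\nu_E(dy).
\]
The constants in these estimates do not depend on $N$, because $U$ is $C^3$-close to $B_1$ once $\vps_0$ is small.

Put $F'=F\sm B_\delta(z)$, $R=R_{F'}$ and $\Gamma=\partial_nR(z)$. Taking $E=F'\cap\overline{B_s(z)}$, we find
\begin{equation}\label{growth}
|F'\cap\overline{B_s(z)}|\le C_0\Gamma s^m,\qquad s>0,
\end{equation}
with $C_0$ independent of $N$ and $\delta$. On $B_\delta(z)$ we have $|\zeta-y/|y||\le3\delta$, and so $\zeta\cdot y/|y|\ge\frac12$. By \eqref{size}, $|F|\le3|F'|+O(\vps^2)$. Hence
\begin{equation}\label{lower}
C^{-1}\vps\le|F|\le4|F'|\le C\Gamma .
\end{equation}
We now estimate $\eta*g(\zeta)=\int_F\eta(\zeta,y/|y|)\,dy$ by splitting $F$ into three parts.

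(i) Let $y\in F'$ with $|y|>1-N^{-1/2}$. Then $|y-z|\le|\zeta-y/|y||+2N^{-1/2}$. With constants independent of $N$, we have $\alpha_N\le CN^{(m+1)/2}$, and so
\[
\eta(\zeta,y/|y|)\le CN^{(m-1)/2}\big(1+N^{1/2}|y-z|\big)^{-m-1}.
\]
By \eqref{growth}, these points contribute at most $CN^{-1/2}\Gamma$. We fix $N$ so that this is at most $\Gamma/8$.

(ii) The set $F\cap B_\delta(z)$ contributes at most $9\alpha_N\delta^2|F|$. By \eqref{lower} we can fix $\delta$ so that this is at most $\Gamma/16$.

(iii) Let $E=\{y\in F':|y|\le1-N^{-1/2}\}$. There $q\ge\frac14N^{-1/2}$, so $|E|^{1-2/m}\le C\Gamma$. By \eqref{size}, $|E|\le C\vps^{2/m}\Gamma$. For small $\vps_0$ this set contributes at most $\Gamma/16$.

Thus $0\le\eta*g(\zeta)\le\Gamma/4$. By \eqref{grad} and \eqref{lower} there is $a=a(m)\in(0,1)$ such that
\[
\partial_n(q-R/2)(z)\le1-a\vps\le\partial_nq(z)\le1+C\vps .
\]
Choose $\vartheta\in[0,\frac12]$ with $\partial_n(q-\vartheta R)(z)=1-a\vps$, and put
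\[
W=\frac{1-a\vps/2}{1-a\vps}\,(q-\vartheta R).
\]
Then $W\ge q/2$ in $U$, and $\partial_nW(z)=1-a\vps/2$. In $\Om\cup(U\cap B_\delta(z))$, the function $-\Delta W$ is a constant strictly greater than $m$.

\medskip\noindent{\bf Step 3. The barrier.}
Apply a rigid motion so that $z=0$ and the inner normal there is $e_m$. On $U$,
\[
q(x)/\partial_nq(0)=x_m-\tfrac12|x|^2+O(\vps|x|^2).
\]
So $U\subset D_{\rho'}$ with $\rho'=1+C\vps$. Let $\rho=\rho'+\vps$. Then
\begin{equation}\label{qq}
q_\rho\le2q+C\vps\quad\text{in }U .
\end{equation}
The function $\vartheta R$ is non-negative and harmonic in $U\cap B_\delta$. It vanishes on $\partial U\cap B_\delta$, and its normal derivative at $0$ is $O(\vps)$. By the boundary Harnack principle and Schauder estimates, its $C^2$ norm on $U\cap B_{\delta/2}$ is $O(\vps)$. Hence there is $L=L(m)>0$ with
\begin{equation}\label{W}
W\ge q_\rho-\frac{a\vps}2x_m-L\vps|x|^2\quad\text{in }U\cap B_{\delta/2}.
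\end{equation}
To absorb the last two terms, let $b=a/(8L)$ and
\[
\Phi(x)=\frac{ab}{2(m-2)}\Big(1-|e_m+x/b|^{2-m}\Big).
\]
This function is harmonic on $\{x_m\ge0\}$ and positive there except at $0$, and $\nabla\Phi(0)=\frac a2e_m$. With $s=2x_m/b+|x|^2/b^2$, Taylor's formula gives $\Phi\ge\frac{ab}4(s-\frac m4s^2)$. Since $x_m^2\le2q_\rho^2+\frac12|x|^4$, there is $\delta_1=\delta_1(m)\in(0,\delta/2)$ such that
\begin{equation}\label{Phi}
\Phi\ge\frac a2x_m+L|x|^2-8mLq_\rho^2\quad\text{in }U\cap B_{\delta_1}.
\end{equation}

Put $V=\frac\gamma m(W+\vps\Phi)$. In $U\cap B_{\delta_1}$, \eqref{W}, \eqref{Phi} and \eqref{near} give
\[
V\ge\frac\gamma mq_\rho-8L\vps\gamma q_\rho^2\ge u_\rho,
\]
provided $8L\vps\le\kappa$. In $U\sm B_{\delta_1}$ we have $\Phi\ge C^{-1}$. There \eqref{qq} and \eqref{far} give, for small $\gamma$,
\[
V\ge\frac\gamma m\Big(\frac q2+\frac\vps C\Big)\ge C^{-1}\gamma q_\rho\ge u_\rho .
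\]
So $V-u_\rho\ge0$ in $U$, and $-\Delta(V-u_\rho)\ge\gamma-\one_{S_\rho}$ in $\Om$. By the maximum principle,
\[
v_{\Om,S_\rho,\gamma}+u_\rho\le V\quad\text{in }U .
\]
But near $0$ the function $V$ is smooth up to $\partial U$, with $V(0)=0$, $\nabla V(0)=\frac\gamma me_m$ and $-\Delta V(0)>\gamma$. This contradicts Lemma \ref{contact}. Hence $\vps=0$, and the theorem is proved.
\end{proof}

\begin{remark}{\rm
As $\gamma\downarrow0$, the rescaled sets $\gamma^{-1}S_1$ converge to a superlevel set of $y_m|y|^{-m}$. Theorem \ref{the3} and integration in polar coordinates then give
\[
C(m,\gamma)=(1+o(1))\,I_m^{1-m}\Big(\frac\gamma{2m}\Big)^m,\qquad I_m=\frac1{m\omega_m}\int_{\partial B_1}(\theta_m)_+^{m/(m-1)}\,d\sigma(\theta).
\]
For $m=3$ the leading term is $25\gamma^3/216$, while that of the bound \eqref{main} is $27\gamma^3/216$. So Theorem \ref{the1} is not sharp in $\R^3$, but in this limit it is too large only by the factor $27/25$.}
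\end{remark}

\begin{remark}{\rm
The smallness of $\gamma$ is used in Lemma \ref{ball}, in Lemma \ref{close}, and in the part of Step 3 away from the contact point. We do not know how to remove it. It is also asked in \cite{BB} whether the ball maximises $\Cm$ when the torsion $\int_\Om v_\Om$ is prescribed instead of the measure. That question is not settled here.}
\end{remark}

\end{document}
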